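# Pivot Sampling in Dual-Pivot Quicksort: A Short Proof by Counting Gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nebel and Wild determined the leading terms of the expected numbers of comparisons, swaps and Java Bytecode instructions of Yaroslavskiy's Quicksort, with pivots chosen as arbitrary order statistics of a fixed-size sample. We give a short elementary proof of their full theorem. The gaps between keys form a Pólya urn, and the "discrete entropy" in the theorem is a martingale for this urn. The cost of one partitioning step is read off from the first two draws of the same urn. The proof uses only finite sums and induction.

## 1. The theorem and earlier proofs

Fix nonnegative integers $t_1,t_2,t_3$ and let $k=t_1+t_2+t_3+2$. Write $H_j=1+\frac12+\dots+\frac1j$. The *discrete entropy* of the sampling rule is

$$
\eta=\sum_{r=1}^3\frac{t_r+1}{k+1}\,\bigl(H_{k+1}-H_{t_r+1}\bigr)>0 .
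$$

The algorithm and its cost measures are specified in Section 2. Implied constants depend only on $t_1,t_2,t_3$ and the Insertionsort threshold.

**Theorem** (Nebel and Wild [1, Theorem 4.1]). *On a uniformly random permutation of $n$ distinct keys, Generalized Yaroslavskiy Quicksort has expected cost*

$$
\frac a\eta\, n\ln n+O(n),
$$

*where, for comparisons, swaps and Bytecode instructions respectively, $a$ equals*

$$
\begin{aligned}
a_C&=1+\frac{t_2+1}{k+1}+\frac{(2t_1+t_2+3)(t_3+1)}{(k+1)(k+2)},\\[1mm]
a_S&=\frac{t_1+1}{k+1}+\frac{(t_1+t_2+2)(t_3+1)}{(k+1)(k+2)},\\[1mm]
a_{BC}&=10+13\frac{t_1+1}{k+1}+5\frac{t_2+1}{k+1}
+11\frac{(t_1+t_2+2)(t_3+1)}{(k+1)(k+2)}
+\frac{(t_1+1)(t_1+t_2+3)}{(k+1)(k+2)}.
\end{aligned}
$$

The statement in [1] asserts only asymptotic equivalence. The $O(n)$ remainder is also known, as it follows from Hennequin's result cited below.

### Earlier proofs

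Nebel and Wild compute the expected cost of a partitioning step from hypergeometric, multinomial and Dirichlet distributions. They then need a transfer theorem: a step cost of $an+O(1)$ gives a total cost asymptotic to $(a/\eta)\,n\ln n$. There are two standard routes to this transfer.

* Hennequin [2, Proposition III.9] uses generating functions and Cauchy–Euler differential equations. Chern, Hwang and Tsai [3] develop a general theory of this kind.
* Nebel and Wild use Roura's Continuous Master Theorem [4], following Martínez and Roura [5]. They approximate the weights of the recurrence by a shape function, bound the error, and evaluate Beta integrals with a logarithmic factor.

The later treatments known to me also rest on one of these two routes. They include the journal version [6], Wild's dissertation [7], and the work of Aumüller, Dietzfelbinger and Klaue [8, 9].

### What is new

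The contribution is the proof. If $J_1,J_2,J_3$ are the subproblem sizes and $f(n)=(n+1)H_{n+1}$, a two-line urn calculation gives the exact identity

$$
f(n)-\mathbb E\bigl[f(J_1)+f(J_2)+f(J_3)\bigr]=\eta\,(n+1).
$$

This replaces the transfer theorem, the approximation and the integrals. Two draws from the same urn replace the three families of distributions. We never compute the distribution of the subproblem sizes. To my knowledge, the theorem has not been proved this way before.

No probabilistic or asymptotic result about Quicksort is assumed. In particular, we prove both the preservation of randomness and the properties of the partitioning loop that we use. The only data taken from elsewhere are five instruction weights, which specify the Bytecode cost measure.

Several ingredients are classical. Urns of gaps are standard in the fringe analysis of search trees [10]. The entropy view of Quicksort goes back to van Emden [11], and Wild [12] uses an entropy induction together with Beta variables and concentration estimates. The function $h$ in Lemma 2 is the mean entropy of a Dirichlet vector [13], so its martingale property also has a Bayesian explanation, which we do not need. Counting keys by class and by the pointer that reads them is due to Wild, Nebel and Neininger [1, 14].

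## 2. The algorithm

We use the algorithm of [1, Appendix B]. Fix a threshold $w\ge k-1$. A call on $n\le w$ keys uses Insertionsort. A call on $n>w$ keys takes three steps.

**Step 1.** The first $t_1+t_2+1$ and the last $t_3+1$ cells are the *sample cells*. Sort their keys, and take as pivots $P<Q$ those of sample ranks $t_1+1$ and $t_1+t_2+2$. A non-pivot key has *class* 1 (small), 2 (medium) or 3 (large) according as it lies below, between or above the pivots. The $m=n-k$ keys outside the sample are *ordinary*.

**Step 2.** Partition the ordinary keys, indexed as $A[1..m]$, by Yaroslavskiy's loop:

```
l := 1;  i := 1;  g := m
while i <= g:
    if A[i] < P:                                  [15]
        swap(i,l);  l := l+1                      [ 9]
    else if A[i] >= Q:
        while A[g] > Q and i < g:                 [10]
            g := g-1
        if A[g] >= P:                             [11]
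            swap(i,g)
        else:
            swap(i,g);  swap(i,l);  l := l+1      [ 8]
        g := g-1
    i := i+1
```

**Step 3.** With $O(1)$ swaps, at positions determined by the class sizes, bring the array into the order: small keys, $P$, medium keys, $Q$, large keys. The small and medium sample keys end up at the left ends of their blocks, and the large sample keys at the right end of theirs. Recurse on the three blocks.

**Bytecodes.** The theorem concerns the compiled loop of [14, Appendix C]. Equation (C.1) there expresses its instruction count in terms of how often each line runs. Up to $O(1)$ per call, the count is obtained by charging each bracketed number above whenever its line is executed. For an `if` or `while` line, this means whenever its test is evaluated. These weights are a property of the program text and involve no probability.

**Work outside the loop.** Each partitioning step removes two pivots, so there are at most $3n/2+1$ calls. Each call costs $O(1)$ outside Step 2, including any sample sorting or Insertionsort. This contributes $O(n)$ in total, so from now on we count only Step 2.

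## 3. The proof

In each call, identify the keys with their ranks $1,\dots,n$. For $n>w$, let $U=(U_1,\dots,U_m)$ list the ordinary keys from left to right before Step 2, and let $Z_j$ be the class of $U_j$. Let $I_r$ be the number of ordinary keys of class $r$. The $r$th subproblem then has size $J_r=I_r+t_r$.

### 3.1 The recurrence

Say that a call is *uniform* if $U$ is uniformly distributed over the $n!/k!$ lists of $m$ distinct keys. The initial call is uniform. The order inside the sample is irrelevant, because Step 1 sorts it.

**Lemma 1.** *In a uniform call, conditionally on $Z=(Z_1,\dots,Z_m)$, each recursive call on more than $w$ keys is uniform.*

*Proof.* The word $Z$ determines $J_1,J_2,J_3$, and hence the pivots and the set of keys in each class. The lists $U$ with word $Z$ are exactly those obtained by filling the cells marked $r$ with distinct keys of class $r$, for each $r$. Indeed, every such filling leaves the two pivots and $t_r$ keys of each class $r$ for the sample. So, given $Z$, the class-$r$ entries of $U$ form a uniformly random list of distinct keys of that class.

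Steps 2 and 3 permute the cells in a way that depends only on $Z$. They put the $t_r$ old sample keys into sample cells of the $r$th subproblem. The ordinary list of that subproblem therefore consists of fixed entries of a uniformly random list, in a fixed order. Hence it is uniform. ∎

Let $c_n$ be the expected cost of a uniform call on $n$ keys, including its descendants, with $c_n=0$ for $n\le w$. Let $T_n$ be the cost of the call's own loop. By Lemma 1,

$$
c_n=\mathbb E\,T_n+\mathbb E\sum_{r=1}^3 c_{J_r}\qquad(n>w). \tag{1}
$$

### 3.2 The urn and its entropy

Consider a uniform call. As a thought experiment, start with the sorted sample and insert $U_1,U_2,\dots,U_m$ into it one at a time. The key $U_j$ falls into one of $k+j$ gaps, counting the two end gaps. The sequence of gaps determines $U$, and there are $(k+1)(k+2)\cdots n=n!/k!$ such sequences. Thus the successive gap choices are independent and uniform.

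Colour a gap 1, 2 or 3 according as it lies below, between or above the pivots. A key falling into a gap of colour $r$ has class $r$ and splits that gap into two of colour $r$. So the vector $x=(x_1,x_2,x_3)$ of gap counts evolves as Pólya's urn:

> With $N=x_1+x_2+x_3$, the next key has class $r$ with probability $x_r/N$, and then $x_r$ increases by one.

The urn starts at $x_r=t_r+1$, with $N=k+1$. It ends at $x_r=J_r+1$, with $N=n+1$.

**Lemma 2.** *Let $f(n)=(n+1)H_{n+1}$. In a uniform call,*

$$
f(n)=\eta\,(n+1)+\mathbb E\sum_{r=1}^3 f(J_r). \tag{2}
$$

*Proof.* Put $S(x)=\sum_r x_rH_{x_r}$ and $h(x)=H_N-S(x)/N$. Let $x'$ be the state after one more insertion. Since $(y+1)H_{y+1}-yH_y=H_y+1$,

$$
\mathbb E\bigl[S(x')\mid x\bigr]
=S(x)+\sum_r\frac{x_r}{N}\,(H_{x_r}+1)
=\frac{N+1}{N}\,S(x)+1 .
$$

Therefore

$$
\mathbb E\bigl[h(x')\mid x\bigr]=H_{N+1}-\frac{S(x)}N-\frac1{N+1}=h(x).
$$

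So the expectation of $h$ never changes. Its initial value is $\eta$, and its final value is $\bigl(f(n)-\sum_r f(J_r)\bigr)/(n+1)$. ∎

### 3.3 One partitioning step

**Lemma 3.** *In a uniform call, $\mathbb E\,T_n=an+O(1)$, with $a$ as in the theorem.*

*Proof.* We first count the cost on a fixed input, and then average.

**Counting.** Whenever the outer test is evaluated, cells $i,\dots,g$ hold their original keys, the cells to their left hold non-large keys, and the cells to their right hold large keys. An iteration removes the leftmost key from the interval $[i,g]$. If that key is large, the iteration also removes keys from the right: a possibly empty run of large keys, and then one non-large *partner*.

The only exception occurs when no partner exists. Then all remaining keys are large, $g$ runs down to $i$, and this iteration is the last. We set aside the key at $i$, which costs $O(1)$.

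At the start of this exceptional iteration, or at termination if there is none, the non-large keys occupy exactly the cells to the left of $i$. Hence the keys removed from the left are those originally in the first $b=I_1+I_2$ cells. Let $L_r$ be the number of these that have class $r$.

The code gives the following costs.

| Keys removed | Comparisons | Swaps | Bytecodes |
|---|:-:|:-:|:-:|
| small, from the left | 1 | 1 | 24 |
| medium, from the left | 2 | 0 | 15 |
| large, from the right | 1 | 0 | 10 |
| large from the left, with a medium partner | 4 | 1 | 36 |
| large from the left, with a small partner | 4 | 2 | 44 |

In the last two rows, charge $(2,1,21)$ to the large key. This leaves $(2,0,15)$ for a medium partner and $(2,1,23)$ for a small partner. Summing over the keys gives, up to $O(1)$,

$$
T_n=
\begin{cases}
m+I_2+L_3+(I_1-L_1)&\text{for comparisons},\\
I_1+L_3&\text{for swaps},\\
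10m+13I_1+5I_2+11L_3+L_1&\text{for Bytecodes}.
\end{cases} \tag{3}
$$

**Averaging.** We may assume $m\ge2$. Put $p_r=\Pr(Z_1=r)$ and $q_r=\Pr(Z_1=r,\ Z_2\ne3)$. The first two draws of the urn give

$$
p_r=\frac{t_r+1}{k+1},\qquad
q_1=p_1\,\frac{t_1+t_2+3}{k+2},\qquad
q_3=p_3\,\frac{t_1+t_2+2}{k+2}.
$$

The distribution of $U$, and hence of $Z$, is invariant under permuting positions. Therefore

$$
\mathbb E\,I_r=mp_r,\qquad
\mathbb E\,[L_r\mid I_1,I_2,I_3]=\frac{I_r\,b}{m}.
$$

The product $I_r\,b$ counts the ordered pairs $(u,v)$ with $Z_u=r$ and $Z_v\ne3$. Each of the $m(m-1)$ pairs with $u\ne v$ qualifies with probability $q_r$, and the pairs with $u=v$ contribute at most $m$. Thus $\mathbb E\,L_r=mq_r+O(1)$.

Since $m=n-k$, taking expectations in (3) gives $\mathbb E\,T_n=an+O(1)$, with $a$ respectively equal to

$$
1+p_2+q_3+(p_1-q_1),\qquad p_1+q_3,\qquad 10+13p_1+5p_2+11q_3+q_1 .
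$$

As $p_1-q_1=p_1(t_3+1)/(k+2)$, these are $a_C$, $a_S$ and $a_{BC}$. ∎

### 3.4 Proof of the theorem

Put $d_n=c_n-(a/\eta)f(n)$. Subtracting $a/\eta$ times (2) from (1) gives

$$
d_n=e_n+\mathbb E\sum_{r=1}^3 d_{J_r}\qquad(n>w),
$$

where $e_n=\mathbb E\,T_n-a(n+1)$ is bounded by Lemma 3. Choose $M$ such that $|e_n|\le M$ for $n>w$ and $|d_n|\le M$ for $0\le n\le w$.

We claim that $|d_n|\le M(2n+1)$ for all $n$. This is clear for $n\le w$. For $n>w$, induction and $J_1+J_2+J_3=n-2$ give

$$
|d_n|\le M+M\bigl(2(n-2)+3\bigr)=2Mn.
$$

Hence

$$
c_n=\frac a\eta\,(n+1)H_{n+1}+O(n)=\frac a\eta\,n\ln n+O(n).
$$

Adding the $O(n)$ work outside the loops proves the theorem for all three cost measures. ∎

**Remark.** Lemma 2 holds with the same proof for any number $s\ge2$ of classes. The last induction also carries over, because $\sum_r(2J_r+1)=2n+2-s\le2n$. So the argument also proves Hennequin's transfer from step cost $an+O(1)$ to total cost, for any fixed number of pivots and any fixed sampling rule.
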